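\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\udim}{\operatorname{\overline{dim}_{loc}}}
\newcommand{\ldim}{\operatorname{\underline{dim}_{loc}}}
\newcommand{\diml}{\operatorname{dim_{loc}}}
\newcommand{\dimly}{\dim_{LY}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\IN}{I^{\N}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\iin}[1]{\ii|_{#1}}
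\newcommand{\oa}{\overline{\alpha}}

\title[Local dimensions on infinitely generated self-affine sets]
{A short proof of the local dimension formula on infinitely generated
self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Rossi's theorem: for almost all
translations of a countable affine iterated function system with norms
uniformly below $\frac12$, the local dimension of a projected invariant measure
of finite entropy is its local Lyapunov dimension, truncated at the ambient
dimension. The proof also removes the finiteness assumption on the pressure
from the original statement.
\end{abstract}
\maketitle

\section{Introduction}
For a Borel probability measure $\nu$ on $\R^d$, the \textit{lower} and
\textit{upper local dimensions} at a point $x$ are
\[
\ldim(\nu,x)=\liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r},\qquad
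\udim(\nu,x)=\limsup_{r\to0}\frac{\log\nu(B(x,r))}{\log r},
\]
where $B(x,r)$ is the closed ball. We write $\diml(\nu,x)$ if the two coincide.
By monotonicity, both can be computed along the radii $r=2^{-l}$, $l\in\N$.

This note concerns projections of shift-invariant measures to typical
self-affine sets. For finitely many maps, Jordan, Pollicott and Simon \cite{JPS}
identified the Hausdorff dimension of a projected ergodic measure with its
Lyapunov dimension, building on Falconer \cite{Falconer88} and Solomyak
\cite{Solomyak}. Jordan (see \cite{FLM}) and Rossi \cite{Rossi} observed that
these measures are exact dimensional, and Rossi proved the pointwise formula for
countably many maps and without ergodicity. Later, Feng \cite{Feng} obtained
exact dimensionality for every translation, Feng, Lo and Ma \cite{FLM} treated
measures that are not invariant, and Feng and Xie \cite{FengXie} and Morris and
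Sert \cite{MorrisSert} studied linear images. These four papers deal with finite
systems.

We reprove the main result of \cite{Rossi}. The principal simplification is in
the upper bound. The arguments in \cite[Theorem 2.2]{Rossi} and
\cite[Lemma 2.2]{FLM}, the latter due to Jordan, estimate the measure of balls
along a sequence of radii that depends on the centre. To bound the upper local
dimension, one must then evaluate a quotient of Lyapunov exponents and fill the
gaps between consecutive radii. The last step breaks down when the relevant
exponent is $-\infty$, see \cite[Remarks 4.3(1)]{Rossi}. We need neither step.
We fix the radius $r$, cover each relevant cylinder by a number of sets
proportional to $r^{-s}$ times its measure, and add up. The cover is the one
Falconer used for the box dimension of the attractor in
\cite[Theorem 5.4]{Falconer88}. Our contribution is to apply it to the sets on
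which the supremum in \eqref{eq:sup} below is bounded.

The lower bound rests, as in all earlier proofs, on transversality, and the
series in \eqref{eq:sum} appears in \cite{Rossi} and \cite[Section 2]{FLM}. We
take the mean measure of one ball, with the coding of its centre fixed. This
dispenses with energy integrals, with Falconer's singular integral estimate for
non-integral exponents, and with the use of Egorov's theorem in \cite{Rossi} or
of truncation in \cite{FLM}. The transversality estimate, which those papers
quote, is proved here. The only substantial results we cite are the two ergodic
theorems needed to define the Lyapunov dimension.

We use the notation of \cite{Rossi}. Let $I$ be a finite or countable set, and
let $A_i$, $i\in I$, be invertible $d\times d$ matrices with
$\oa=\sup_{i}\|A_i\|<1$. For $\ii=(i_1,i_2,\ldots)\in\IN$, put
$\iin{n}=(i_1,\ldots,i_n)$ and $A_{\iin{n}}=A_{i_1}\cdots A_{i_n}$. The word
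$\iin{0}$ is empty and its matrix is the identity. The \textit{cylinder} $[\ww]$
consists of the sequences that begin with the word $\ww$, and $\ii\wedge\jj$ is
the longest common beginning of two distinct sequences.

Let $\Q=[-\frac12,\frac12]^d$, and let $\m$ be the product of Lebesgue measures
on $\Q^I$. For $\ba=(a_i)_{i\in I}\in\Q^I$, the \textit{canonical projection} of
the system $\{x\mapsto A_ix+a_i\}_{i\in I}$ is
\begin{equation}\label{eq:pi}
\pi_{\ba}(\ii)=\sum_{n=0}^{\infty}A_{\iin{n}}a_{i_{n+1}}.
\end{equation}
It is jointly continuous in $(\ba,\ii)$ and takes values in $B(0,R/2)$, where
$R=\sqrt d/(1-\oa)\geq1$. We write $\pi_{\ba}\mu=\mu\circ\pi_{\ba}^{-1}$.

Let $\alpha_1(\ww)\geq\dots\geq\alpha_d(\ww)>0$ be the singular values of
$A_{\ww}$. Appending a letter to $\ww$ does not increase any of them, since
$\|A_i\|\leq1$. For $0\leq s\leq d$, the \textit{singular value function} is
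\[
\phi^s(\ww)=\prod_{l=1}^d\alpha_l(\ww)^{\theta_l},\qquad
\theta_l=\min\{1,\max\{0,s-l+1\}\},
\]
and for $s>d$ it is $\phi^d(\ww)^{s/d}$. The exponents $\theta_l\in[0,1]$ add up
to $s$, so
\begin{equation}\label{eq:scale}
r^{-s}\phi^s(\ww)=\prod_{l=1}^d\Bigl(\frac{\alpha_l(\ww)}{r}\Bigr)^{\theta_l}
\qquad\text{for } 0\leq s\leq d \text{ and } r>0.
\end{equation}

Let $\mu$ be a Borel probability measure on $\IN$, invariant under the left
shift $\sigma$. Its \textit{entropy} is $h_\mu=\lim_n H_n/n$, where
$H_n=-\sum_{\ww\in I^n}\mu[\ww]\log\mu[\ww]$. We assume that $h_\mu<\infty$. As
$H_1\leq H_n\leq nH_1$, this means that $H_1<\infty$. Consider the limits
\begin{equation}\label{eq:limits}
h_\mu(\ii)=-\lim_{n\to\infty}\frac1n\log\mu[\iin{n}]\in[0,\infty),\qquad
\Lambda_\mu(s,\ii)=\lim_{n\to\infty}\frac1n\log\phi^s(\iin{n})\in[-\infty,0].
\end{equation}
The Shannon--McMillan--Breiman theorem \cite[Chapter 2]{Parry} says that, when
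$H_1<\infty$, the first limit exists and is finite almost everywhere. Kingman's
theorem \cite[Theorem 10.1]{Walters} says that if measurable functions
$g_n\leq0$ satisfy $g_{n+n'}\leq g_n+g_{n'}\circ\sigma^n$, then $g_n/n$
converges in $[-\infty,0]$ almost everywhere. This gives the second limit for
$s=k\in\{1,\ldots,d\}$, because $\phi^k(\ww)=\|A_{\ww}^{\wedge k}\|$ is
submultiplicative. Every $\log\phi^s$ is a linear combination of the
$\log\phi^k$ with non-negative coefficients. Hence, for $\mu$ almost every
$\ii$, the limits \eqref{eq:limits} exist for all $s\geq0$ at once. We call such
$\ii$ \textit{regular}.

\begin{definition}
For regular $\ii$, the \textit{measure-theoretical pressure} is
$P_\mu(s,\ii)=h_\mu(\ii)+\Lambda_\mu(s,\ii)$, and the \textit{local Lyapunov
dimension} is
\[
\dimly(\mu,\ii)=\inf\{s\geq0:P_\mu(s,\ii)<0\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
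Let $\mu$ be a shift-invariant Borel probability measure on $\IN$ with
$h_\mu<\infty$, and let $\sup_{i\in I}\|A_i\|<\frac12$. Then, for $\m$ almost
every $\ba\in\Q^I$,
\[
\diml(\pi_{\ba}\mu,\pi_{\ba}(\ii))=\min\{d,\dimly(\mu,\ii)\}
\quad\text{for $\mu$ almost every }\ii\in\IN.
\]
\end{theorem}

This is \cite[Theorem 1.2]{Rossi} without the additional hypothesis that
$-\infty<P_\mu(s,\ii)<0$ for some $s$. Example \ref{ex:jump} shows a case that
this hypothesis excludes.

\section{Local dimensions of projected measures}
Theorem \ref{thm:main} is the combination of the lower bound in Theorem
\ref{thm:lower} and the upper bound in Theorem \ref{thm:upper}. Throughout the
section, $\mu$ is invariant and $h_\mu<\infty$.

Let $\ii$ be regular. For $\delta>0$ we have
$\phi^{s+\delta}(\iin{n})\leq\oa^{\,\delta n}\phi^s(\iin{n})$, and so
$P_\mu(s+\delta,\ii)\leq P_\mu(s,\ii)+\delta\log\oa$. Thus the pressure is
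positive for $s<\dimly(\mu,\ii)$ and negative, possibly $-\infty$, for
$s>\dimly(\mu,\ii)$. Replacing $\iin{n}$ by $\iin{n-1}$ does not change the
limits \eqref{eq:limits}. Therefore the quotients below tend to zero at least
exponentially fast, and
\begin{align}
\sum_{n\geq0}\frac{\mu[\iin{n}]}{\phi^s(\iin{n})}&<\infty
&&\text{if } 0\leq s<\dimly(\mu,\ii),\label{eq:sum}\\
\sup_{n\geq1}\frac{\phi^s(\iin{n-1})}{\mu[\iin{n}]}&<\infty
&&\text{if } s>\dimly(\mu,\ii).\label{eq:sup}
\end{align}
Nothing else about $\mu$ will be used.

We begin with the transversality estimate of Falconer
\cite[Lemma 3.1]{Falconer88} and Solomyak \cite[Proposition 3.1]{Solomyak},
expressed as a bound on a probability, as in \cite{JPS}. The proof is their
change of variables, arranged symmetrically in two translations.

\begin{lemma}\label{lem:trans}
If $\oa<\frac12$, then there is $C=C(d,\oa)$ such that
\[
\m\{\ba:|\pi_{\ba}(\ii)-\pi_{\ba}(\jj)|\leq r\}
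\leq\frac{Cr^s}{\phi^s(\ii\wedge\jj)}
\]
for all distinct $\ii,\jj\in\IN$, all $0\leq s\leq d$ and all $r>0$.
\end{lemma}

\begin{proof}
Write $\ww=\ii\wedge\jj$, $\ii=\ww\ii'$ and $\jj=\ww\jj'$, and let $p\neq q$ be
the first letters of $\ii'$ and $\jj'$. Then
$\pi_{\ba}(\ii)-\pi_{\ba}(\jj)=A_{\ww}\Delta(\ba)$, where
$\Delta(\ba)=\pi_{\ba}(\ii')-\pi_{\ba}(\jj')$. So we must bound the probability
that $\Delta(\ba)$ lies in
\[
S=\{x\in\R^d:|x|\leq R\text{ and }|A_{\ww}x|\leq r\}.
\]

Substitute $a_p=u+v$ and $a_q=u-v$. By \eqref{eq:pi},
$\Delta(\ba)=2v+Ev+b$, where $b$ depends only on $u$ and the other translations,
and $E$ is a sum of the matrices $A_{\ii'|_n}$ and $A_{\jj'|_n}$, $n\geq1$, with
fixed coefficients in $\{-1,0,1\}$. Hence
$\|E\|\leq2\oa/(1-\oa)=:2-\eta$, and $\eta>0$ because $\oa<\frac12$. Thus
$|2v+Ev|\geq\eta|v|$ for all $v$, and $|\det(2\,\mathrm{Id}+E)|\geq\eta^d$. We
have $da_p\,da_q=2^d\,du\,dv$ and $u\in\Q$, so integrating first in $v$ gives
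\[
\m\{\ba:\Delta(\ba)\in S\}\leq(2/\eta)^d\mathcal{L}^d(S).
\]
In an orthonormal eigenbasis of $A_{\ww}^TA_{\ww}$, every $x\in S$ satisfies
$|x_l|\leq\min\{R,r/\alpha_l(\ww)\}$. Since $\min\{1,y\}\leq y^{\theta}$ for
$y>0$ and $\theta\in[0,1]$, identity \eqref{eq:scale} yields
\[
\mathcal{L}^d(S)\leq(2R)^d\prod_{l=1}^d\min\Bigl\{1,\frac{r}{\alpha_l(\ww)}\Bigr\}
\leq\frac{(2R)^dr^s}{\phi^s(\ww)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
If $\oa<\frac12$, then for $\m$ almost every $\ba$ we have
$\ldim(\pi_{\ba}\mu,\pi_{\ba}(\ii))\geq\min\{d,\dimly(\mu,\ii)\}$ for $\mu$
almost every $\ii$.
\end{theorem}

\begin{proof}
Fix a regular $\ii$. We may assume that $\dimly(\mu,\ii)>0$. Let
$0<t<s<\min\{d,\dimly(\mu,\ii)\}$. Since $\phi^s\leq1$, \eqref{eq:sum} implies
that $\mu\{\ii\}=0$. By Fubini's theorem and Lemma \ref{lem:trans},
\[
\int\pi_{\ba}\mu\bigl(B(\pi_{\ba}(\ii),r)\bigr)\,d\m(\ba)
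\leq\int_{\jj\neq\ii}\frac{Cr^s}{\phi^s(\ii\wedge\jj)}\,d\mu(\jj)
\leq Cr^s\sum_{n\geq0}\frac{\mu[\iin{n}]}{\phi^s(\iin{n})},
\]
and the series converges by \eqref{eq:sum}. Hence
$\sum_{l}2^{lt}\pi_{\ba}\mu(B(\pi_{\ba}(\ii),2^{-l}))$ has finite integral, and
so is finite for $\m$ almost every $\ba$. For such $\ba$, the lower local
dimension at $\pi_{\ba}(\ii)$ is at least $t$. Let $t$ increase to
$\min\{d,\dimly(\mu,\ii)\}$ along a sequence. Both sides of the asserted
inequality are Borel functions of $(\ba,\ii)$, so Fubini's theorem lets us
exchange the two quantifiers.
\end{proof}

Let $N_r(X)$ be the least number of sets of diameter at most $r$ needed to cover
$X\subset\R^d$. The next lemma is the standard comparison of local dimension
with box dimension.

\begin{lemma}\label{lem:box}
Let $\nu$ be a Borel probability measure on $\R^d$, and suppose that
$N_r(X)\leq Mr^{-s}$ for all $0<r<1$. Then $\udim(\nu,x)\leq s$ for $\nu$ almost
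every $x\in X$.
\end{lemma}

\begin{proof}
Let $t>s$. The set $\{x\in X:\nu(B(x,r))\leq r^t\}$ is covered by at most
$N_r(X)$ balls of radius $r$ centred in it, and these have total measure at most
$Mr^{t-s}$. Apply the Borel--Cantelli lemma along $r=2^{-l}$, and let $t$
decrease to $s$ along a sequence.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\oa<1$, then for every $\ba\in\Q^I$ we have
$\udim(\pi_{\ba}\mu,\pi_{\ba}(\ii))\leq\min\{d,\dimly(\mu,\ii)\}$ for $\mu$
almost every $\ii$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:box} with $X=B(0,R)$ gives the bound $d$. For rational
$s\in(0,d)$ and $K\in\N$, let
\[
G_{s,K}=\{\ii\in\IN:\phi^s(\iin{n-1})\leq K\mu[\iin{n}]\text{ for all }n\geq1\}.
\]
By \eqref{eq:sup}, each regular $\ii$ with $\dimly(\mu,\ii)<s$ belongs to
$G_{s,K}$ for some $K$. There are countably many pairs $(s,K)$, so by Lemma
\ref{lem:box} it suffices to prove, with $c=(2R\sqrt d)^d$, that
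\begin{equation}\label{eq:count}
N_r(\pi_{\ba}(G_{s,K}))\leq cKr^{-s}\qquad\text{for all }0<r<1.
\end{equation}

Put $k=\lceil s\rceil$, and cut each $\ii\in G_{s,K}$ at the first $n$ for which
$\alpha_k(\iin{n})\leq r$. This $n$ exists as $\oa<1$, and $n\geq1$ as $r<1$.
Let $W$ be the set of resulting words. None of them is a proper beginning of
another, so their cylinders are disjoint. They also cover $G_{s,K}$.

Let $\ww\in W$, and let $\ww^-$ be $\ww$ without its last letter. By the choice
of the cut,
\[
\alpha_l(\ww)\leq r\quad\text{for }l\geq k,\qquad
\alpha_l(\ww^-)\geq\max\{r,\alpha_l(\ww)\}\quad\text{for }l\leq k.
\]
The set $\pi_{\ba}[\ww]$ lies in a translate of $A_{\ww}B(0,R/2)$, and hence in
a box with sides $R\alpha_1(\ww),\ldots,R\alpha_d(\ww)$. Covering this box by
cubes of side $r/\sqrt d$, we get
\[
N_r(\pi_{\ba}[\ww])
\leq c\prod_{l=1}^d\max\Bigl\{1,\frac{\alpha_l(\ww)}{r}\Bigr\}
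\leq c\prod_{l<k}\frac{\alpha_l(\ww^-)}{r}
\leq cr^{-s}\phi^s(\ww^-)
\leq cKr^{-s}\mu[\ww].
\]
The third inequality is \eqref{eq:scale} together with $\alpha_k(\ww^-)\geq r$,
and the fourth is the definition of $G_{s,K}$. Since
$\sum_{\ww\in W}\mu[\ww]\leq1$, summing over $W$ proves \eqref{eq:count}.
\end{proof}

\section{An example and final remarks}
In the following variant of \cite[Example 4.1]{Rossi}, the pressure jumps from a
positive value to $-\infty$. For such systems, the results of \cite{Rossi}
determine only the lower local dimension.

\begin{example}\label{ex:jump}
Let $I=\{1,2,\ldots\}$ and $A_i=\operatorname{diag}(3^{-1},3^{-i})$, and let
$\mu$ be the Bernoulli measure with weights $p_i=1/(i(i+1))$. The entropy is
finite. Since $p_1=\frac12$ and $p_i\leq\frac16$ for $i\geq2$, it satisfies
$h_\mu\geq\frac12\log2+\frac12\log6>\log3$. We have $\alpha_1(\iin{n})=3^{-n}$
and $\alpha_2(\iin{n})=3^{-(i_1+\dots+i_n)}$. As $\sum_i ip_i=\infty$, the strong
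law of large numbers shows that, for $\mu$ almost every $\ii$,
\[
P_\mu(s,\ii)=h_\mu-s\log3>0\quad\text{for }s\leq1,\qquad
P_\mu(s,\ii)=-\infty\quad\text{for }s>1.
\]
So the pressure takes no finite negative value. Theorem \ref{thm:main} still
applies: for $\m$ almost every $\ba$, the local dimension of $\pi_{\ba}\mu$
exists and equals $1$ almost everywhere.
\end{example}

\begin{remarks}
\begin{enumerate}
\item The shift of index in \eqref{eq:sup} is what makes infinite Lyapunov
exponents harmless. The last letter of $\ww\in W$ may contract arbitrarily
strongly, so $\alpha_k(\ww)$ need not be comparable to $r$. We bound the
covering number in terms of $\ww^-$, and the last letter then enters only
through $\mu[\ww]$, which finite entropy controls.

\item Invariance was used only to obtain \eqref{eq:sum} and \eqref{eq:sup}. For
an arbitrary Borel probability measure on $\IN$ and $0<s<d$, the same proofs
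bound the lower local dimension from below by $s$ where the series in
\eqref{eq:sum} converges, and the upper local dimension from above by $s$ where
the supremum in \eqref{eq:sup} is finite. The norm assumptions and exceptional
null sets are as in Theorems \ref{thm:lower} and \ref{thm:upper}. For finite
$I$, exact formulas in this generality are given in \cite[Theorem 1.1]{FLM}.
\end{enumerate}
\end{remarks}

\end{document}
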